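# On the Sign and Size of the Asymmetry in Inverse Compton Gamma Rays from Andromeda

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electrons from dark matter annihilation can upscatter the starlight of the inclined Andromeda galaxy and make its two halves unequally bright. Earlier three-dimensional studies were numerical, and one found that for a dark halo the effect disappears at TeV masses. We treat the whole spectrum analytically with the Klein–Nishina cross section. For a spherical halo we prove that the near side is brighter at every photon energy and sky position, for any particle mass. For a 1.8 TeV particle the flux ratio of the two halves is 1.13–1.17 at low energy, 1.07–1.13 at 900 GeV, and at least 1.17 in the top 1% of the spectrum. A thin dark disk gives the opposite sign, and in the Thomson regime we derive a sign criterion for any thickness. We also bound the flux difference, which for the benchmark halo is too small to detect.

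## 1. Introduction

Annihilating dark matter (DM), proposed as a source of cosmic-ray positrons in our Galaxy, would also supply electrons and positrons to M31, where a halo-like gamma-ray excess has been discussed [1]. These particles upscatter starlight. The starlight is anisotropic and the galaxy is inclined, so the image should be asymmetric about its major axis, as first noted in [2].

There are two three-dimensional studies. Belotsky and Solovyov [3] evaluated a seven-dimensional integral on a grid, for the top 1% of the spectrum. They found no flux asymmetry for a halo of 1.8 TeV particles and a stronger effect for a dark disk, and they left detectability open. Egorov [4] used GALPROP, with electron propagation, for masses up to 600 GeV and photon energies up to 100 GeV. He found asymmetries of typically 10–20% in his main regions, with a change of sign across the image that was interpreted only qualitatively.

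Here we prove sign rules valid at all energies, derive two-sided bounds on the amplitude, and bound the observable signal. We use the scattering rate of [5,6]. Anisotropic scattering of light from a disk was studied for our Galaxy in [7] and, through moments of the radiation field, for accretion disks in [8]. A related front–back asymmetry is known for radio lobes [9]. All new numbers below are hand evaluations of the displayed formulas.

## 2. Thin-Sheet Toy Model

The stellar disk lies in the plane $z=0$, with $x$ along the major axis, and has surface luminosity $\Sigma$. The observer is at infinity in the direction $\mathbf n=(0,\sin i,\cos i)$, with $i=75^\circ$. Let $\mathbf e=(0,\cos i,-\sin i)$. The *near side* of the image is $\mathbf e\cdot\mathbf r>0$. It contains the near rim of the disk and is the "lower" hemisphere of [3]. We set $c=1$.

Electrons of mass $m$ and energy $E\gg m$ are isotropic. Consider a beam of photons of energy $\epsilon$ and density $n_\gamma$, whose direction makes a cosine $\mu$ with $\mathbf n$. For $\omega\gg\epsilon$, the isotropic-equivalent rate of emission toward the observer at energy $\omega$ is, per electron [5,6],

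$$
\frac{d\dot N}{d\omega}=\frac{3\sigma_Tm^2n_\gamma}{4\epsilon E^2}\left[q+\phi(q/\tau)\right]\quad\text{for }q\le\tau, \tag{1}
$$

and zero otherwise. Here

$$
\phi(w)=1-2w+2w^2,\quad q=\frac{\zeta^2}{2(1-\zeta)},\quad \zeta=\frac\omega E,\quad \tau=\kappa t,\quad \kappa=\frac{\omega\epsilon}{m^2},\quad t=1-\mu .
$$

For an electron spectrum $f(E)$, the angular dependence at fixed $\omega$ is given by the kernel

$$
K(t)=\int_0^\tau g(q)\left[q+\phi(q/\tau)\right]dq,\qquad g=\frac{f(E)}{E^2}\left|\frac{dE}{dq}\right| . \tag{2}
$$

*If $f(E)/E^7$ is non-increasing, then $K$ is non-decreasing in $t$ at every photon energy.*

Indeed, $q^4g\propto fE^{-7}(1-\zeta)^{-2}(2-\zeta)^{-1}$ is then non-decreasing in $q$. Hence $g(\tau w)\le g(\tau)/w^4$ for $w\le1$, and

$$
\frac{dK}{d\tau}=(1+\tau)g(\tau)+\int_0^1 g(\tau w)(2w-4w^2)\,dw\ \ge\ g(\tau)\left[1+\tau-\int_{1/2}^1\frac{4w^2-2w}{w^4}dw\right]=\tau g(\tau)\ge 0. \tag{3}
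$$

The condition holds for any injection spectrum cooled at a rate that grows with energy.

Split the kernel as $K(1-\mu)=K_e(\mu)-K_o(\mu)$, where $K_{e,o}=\tfrac12[K(1+\mu)\pm K(1-\mu)]$. By (3), $K_o$ is non-negative and non-decreasing on $[0,1]$. Up to a constant factor, the emissivity per electron is

$$
j(\mathbf r)=\int\frac{\Sigma(\mathbf r')\,K(1-\mathbf n\cdot\hat{\mathbf u})}{4\pi u^2}\,d^2r'=j_e+j_o,\qquad \mathbf u=\mathbf r-\mathbf r'. \tag{4}
$$

The parts $j_e$ and $j_o$ come from $K_e$ and $-K_o$. They are even and odd under $\mathbf r\to-\mathbf r$, so only $j_o$ produces an asymmetry.

As a toy model, take a uniform disk whose radius tends to infinity. Then $d^2r'/u^2=d\Omega/|\hat u_z|$, with $\hat u_z=\mu\cos i-\sqrt{1-\mu^2}\sin i\cos\varphi$. The principal value of $\oint d\varphi/\hat u_z$ equals $2\pi\,\mathrm{sgn}\,\mu/\sqrt{\mu^2-\sin^2i}$ for $|\mu|>\sin i$ and vanishes otherwise. Therefore

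$$
j_o=-\frac\Sigma2\,s\cos i\;\mathrm{sgn}\,z,\qquad s=\frac1{\cos i}\int_{\sin i}^1\frac{K_o(\mu)\,d\mu}{\sqrt{\mu^2-\sin^2i}} . \tag{5}
$$

The number $s$ is a weighted mean of $K_o/\mu$ over $[\sin i,1]$.

Equation (5) compares collisions within $15^\circ$ of head-on with collisions within $15^\circ$ of overtaking. The latter have $t\le0.034$, and for $\epsilon=2$ eV their Klein–Nishina parameter $2\epsilon Et/m^2$ stays below unity up to $E=1.9$ TeV. This is why the contrast survives at TeV energies.

## 3. 3D Model

### 3.1. Halo Case

Let the electron distribution be $N(r)f(E)$, where $N$ is spherical, non-increasing and normalized to one. The stellar disk is thin and axisymmetric, with any radial profile. A spherical bulge adds no asymmetry.

*If $K$ is non-decreasing, every point of the near side is at least as bright as its mirror image across the major axis. If $N$ decreases strictly at all radii, the point is strictly brighter at every photon energy below the kinematic limit.*

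To prove this, fix a sky position $\mathbf p$ with $\mathbf e\cdot\mathbf p>0$. Let $N_p(\ell)$ be the density at depth $\ell=\mathbf n\cdot\mathbf r$ on that line of sight. It is even in $\ell$ and decreases with $|\ell|$. By symmetry, the intensity exceeds that of the mirror point by $\Delta I=2\int N_p\,j_o\,d\ell$.

A star at $(x',y',0)$ with $y'>0$ has depth $h=y'\sin i>0$ and some projected distance $a$ from $\mathbf p$. Its partner at $(x',-y',0)$ has depth $-h$ and projected distance $a'>a$. Measure depth from each star by $\pm\lambda$, so that $1/u^2=\mu^2/\lambda^2$. Adding the two contributions gives

$$
\Delta I=\frac1{2\pi}\int_{y'>0}\!\Sigma\,d^2r'\int_0^\infty\!\frac{d\lambda}{\lambda^2}\,\big[N_p(h-\lambda)-N_p(h+\lambda)\big]\big[\mu^2K_o(\mu)-\mu'^2K_o(\mu')\big], \tag{6}
$$

where $\mu=\lambda/\sqrt{a^2+\lambda^2}>\mu'=\lambda/\sqrt{a'^2+\lambda^2}$. Both brackets are non-negative, which proves the first claim.

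Below the kinematic limit, $K(2)>0$, while $K$ vanishes near $t=0$. Thus $\mu^2K_o$ increases strictly near $\mu=1$, and both brackets are positive at large $\lambda$. This proves the second claim.

**Amplitude.** We adopt the parameters of [3]:

- a uniform stellar disk with $R_A=30$ kpc, $L=2.6\times10^{10}L_\odot$ and $\epsilon=2$ eV, at distance $d=800$ kpc;
- an NFW halo with $\rho_0=0.25$ GeV cm$^{-3}$ and $R_s=24$ kpc, which we do not truncate.

As in [3], electrons radiate where they are produced. We take their energy losses to be spatially uniform, so that $N\propto\rho^2$. This replaces the prescription $N\propto\rho^2/n_\gamma$ of [3], which omits losses on the cosmic microwave background (CMB). The CMB density, 0.26 eV cm$^{-3}$, exceeds the mean starlight density seen by the electrons, which is 0.10 eV cm$^{-3}$ by (11) below.

The electrons are distributed in $\xi=r/R_A$ with weight $W(\xi)=3.75\,(1+1.25\xi)^{-4}$. Measure $j$ in units of $\Sigma/2$ and let $\langle\cdot\rangle$ denote the average over electrons. The ratio of the fluxes from the two halves of the image is

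$$
R_\Phi=\frac{\Phi_{\rm near}}{\Phi_{\rm far}}=\frac{B+D}{B-D},\qquad B=\langle j_e\rangle,\quad D=\langle j_o\,\mathrm{sgn}(\mathbf e\cdot\mathbf r)\rangle .
$$

Write the disk as an infinite sheet minus its exterior $R>R_A$. On any sphere, the mean of $-\mathrm{sgn}\,z\;\mathrm{sgn}(\mathbf e\cdot\mathbf r)$ is $2i/\pi$. By (5), the sheet therefore contributes $(2i/\pi)s\cos i$ to $D$.

For the exterior, the last bracket of (6) equals $\int_{\mu'}^\mu3\nu^2\chi(\nu)\,d\nu$, where

$$
\chi(\mu)=\tfrac13\left[2K_o(\mu)/\mu+K_o'(\mu)\right].
$$

All other factors in (6) are non-negative, and $\chi=1$ for $K_o=\mu$. Hence, exactly and at every energy,

$$
\boxed{\,D=\cos i\left[\frac{2i}{\pi}\,s-\eta\,\bar\chi\right],\qquad \min\chi\le\bar\chi\le\max\chi\,} \tag{7}
$$

where $\eta\ge0$ depends only on the geometry.

To find $\eta$, set $K_o=\mu$. Then $j_o=\mathbf n\cdot\nabla\psi$, where $\psi=\int\Sigma\,d^2r'/4\pi u$. With lengths in units of $R_A$, the value on the axis is $\psi=\sqrt{1+z^2}-|z|$. Its harmonic continuation, with sums over even $k\ge0$, is

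$$
\psi=-|z|-\sum_k\frac{P_k(0)\,\xi^k}{k-1}P_k(\hat r_z)\quad(\xi<1),\qquad
\psi=\sum_k\frac{P_k(0)\,\xi^{-k-1}}{k+2}P_k(\hat r_z)\quad(\xi>1). \tag{8}
$$

Apply Gauss's theorem to each half of a ball. The flat face does not contribute, because $\mathbf n\cdot\mathbf e=0$. The shell average of $j_o\,\mathrm{sgn}(\mathbf e\cdot\mathbf r)$ is therefore $\xi^{-2}\partial_\xi$ of $\xi^2$ times the shell average of $\psi\,\mathrm{sgn}(\mathbf e\cdot\hat{\mathbf r})\,\mathbf n\cdot\hat{\mathbf r}$. The addition theorem about the axis $\mathbf e$ gives

$$
\oint\frac{d\Omega}{4\pi}P_k(\hat r_z)\,\mathrm{sgn}(\mathbf e\cdot\hat{\mathbf r})\,\mathbf n\cdot\hat{\mathbf r}=\frac{\cos i\;P_k(0)P_k'(\sin i)}{(k-1)(k+2)} .
$$

With $a_k=P_k(0)^2P_k'(\sin i)$, we obtain

$$
\eta=\frac{2i}\pi\int_1^\infty\! W\,d\xi+\sum_{k=2,4,\dots}a_k\left[\frac{\int_0^1\xi^{k-1}W\,d\xi}{(k-1)^2}+\frac{\int_1^\infty\xi^{-k-2}W\,d\xi}{(k+2)^2}\right]. \tag{9}
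$$

The first term is 0.0732, and the terms $k=2$ and $k=4$ are 0.1702 and 0.0096.

To bound the rest, use $P_k(0)^2<2/[\pi(k+\frac12)]$ and $|\cos i\,P_k'(\sin i)|\le\sqrt{k(k+1)/2}$, which give $|a_k|<1.74$. Since $\xi^3W$ increases for $\xi<1$ and $\xi^2W$ decreases for $\xi>1$, the two integrals are below $W(1)/(k-3)$ and $W(1)/(k+3)$. The terms $k\ge6$ then sum to less than 0.007 in modulus, so

$$
\eta=0.253\pm0.007 . \tag{10}
$$

For the even part, the shell average of $1/u^2$ is $(2rR)^{-1}\ln|(r+R)/(r-R)|$ for a star at radius $R$. Integrating over the disk gives $B=B_0\bar K_e$, where

$$
B_0=\int_0^\infty\! W\left[\frac{(1+\xi)\ln(1+\xi)-(1-\xi)\ln|1-\xi|}{2\xi}-\ln\xi\right]d\xi=2.68\pm0.01 \tag{11}
$$

and $\bar K_e$ is the mean of $K_e$ over the incident photons.

After averaging over electrons, the photon directions are axisymmetric. Thus

$$
\overline{\mu^2}=\tfrac12\sin^2i-\left(\tfrac12\sin^2i-\cos^2i\right)\overline{\hat u_z^2}.
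$$

Also $0\le B_0\overline{\hat u_z^2}\le\frac12$, the upper value being that of the infinite sheet. Hence $0.39\le\overline{\mu^2}\le0.47$. We bound $\bar K_e$ by enclosing $K_e$ between functions linear in $\mu^2$.

**Spectra.** Annihilation of particles of mass $M$ into $e^+e^-$, followed by cooling, gives $f\propto E^{-2}$ for $E<M$. In the normalization $g=\zeta^2d\zeta/dq$, Equation (2) integrates to

$$
K=\left[\frac{\zeta^3}3+\left(\frac12-\frac1\tau\right)\Lambda+\frac1{2\tau^2}\left(\frac{\zeta^6}{1-\zeta}+\frac{6\zeta^5}5-6\Lambda\right)\right]_{\zeta=\omega/M}^{\zeta=\sqrt{\tau^2+2\tau}-\tau}, \tag{12}
$$

where $\Lambda=-\ln(1-\zeta)-\zeta-\zeta^2/2-\zeta^3/3-\zeta^4/4$. The kernel is zero when the limits are reversed. In the Thomson limit, far below the cutoff, $K\propto t^{3/2}$. The total energy flux in the Thomson regime has $K\propto t^2$ for any $f$.

The window used in [3] is the top 1% of the spectrum of uncooled 1.8 TeV electrons. For it,

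$$
K=\int_{0.9724}^{bt/(1+bt)}\left[q+\phi\!\left(\frac{\zeta}{bt(1-\zeta)}\right)\right]d\zeta,\qquad b=\frac{2\epsilon M}{m^2}=27.6 .
$$

This kernel also increases. In $t\,dK/dt$ the boundary term exceeds 0.48, and the remainder exceeds $-0.02$.

The results are given in Table 1.

**Table 1.** Bounds in the halo case from (7), (10) and (11). Kernels are normalized to $K(2)=1$, and intervals are rounded outward.

| $M$ | Photons | $s$ | $\chi$ | $\bar K_e$ | $R_\Phi$ |
|---|---|---|---|---|---|
| 100 MeV | total energy flux | 0.50 | 0.50 | 0.34–0.37 | **1.16–1.19** |
| 1.8 TeV | Thomson limit | 0.50–0.51 | 0.45–0.54 | 0.40–0.43 | **1.13–1.17** |
| 1.8 TeV | 131 GeV ($\kappa=1$) | 0.50–0.51 | 0.40–0.52 | 0.49–0.54 | **1.10–1.14** |
| 1.8 TeV | 900 GeV | 0.50–0.52 | 0.37–0.65 | 0.58–0.62 | **1.07–1.13** |
| 1.8 TeV | top 1%, uncooled | 0.49–0.50 | 0–0.53 | 0.16–0.32 | **1.17–1.68** |

The enclosures used for the five rows are:

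1. $K_e=(1+\mu^2)/4$;
2. $1+0.375\mu^2\le2^{3/2}K_e\le1+0.415\mu^2$;
3. $0.49\le K_e\le0.54$;
4. $0.675-0.20\mu^2\le K_e\le0.677-0.15\mu^2$;
5. $0.54(\mu^2-0.08)\le K_e\le0.09+0.48\mu^2$.

The halo asymmetry at TeV masses is thus comparable to that at low masses. The ratio 1 quoted in [3] refers to individual lines of sight and a different electron density, and it should not be taken as a general property of TeV halos.

**Detectability.** The annihilation rate is $\Gamma=\langle\sigma v\rangle\int\rho^2dV/4M^2$. It equals $8.2\times10^{37}$ s$^{-1}$ for $M=1.8$ TeV and $\langle\sigma v\rangle=10^{-23}$ cm$^3$ s$^{-1}$, the values of [3]. We take $f=2\Gamma/|\dot E|$, with $|\dot E|=\frac43\sigma_TUE^2/m^2$ and $U\ge0.26$ eV cm$^{-3}$. With $K$ normalized as in (12), Equation (1) gives

$$
\omega^2(\Phi_{\rm near}-\Phi_{\rm far})=\frac{AD}{\kappa},\qquad A=\frac98\,\frac{\Gamma}{4\pi d^2}\,\frac{\Sigma}{2U}\,\frac{m^2}{\epsilon}\le2.3\times10^{-11}\ \text{GeV cm}^{-2}\,\text{s}^{-1}.
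$$

Since $\bar\chi\ge0$ and $s\le K(2)/(2\sin i)$, Equation (7) gives $D\le(i/\pi)\cot i\,K(2)<0.112\,K(2)$.

Next, $\phi\le1$ and $g(q)(1+q)\le\zeta(1-\zeta)\le\min(\frac14,\sqrt{2q})$. Hence $K(2)\le\min(\kappa/2,\frac83\kappa^{3/2})$, and

$$
\omega^2(\Phi_{\rm near}-\Phi_{\rm far})\le\min\left(1.3,\ 6.9\sqrt\kappa\right)\times10^{-12}\ \text{GeV cm}^{-2}\,\text{s}^{-1}. \tag{13}
$$

This holds for every decreasing spherical profile with the same $\Gamma$.

Above 100 MeV, the photon flux difference is below $4\times10^{-12}$ cm$^{-2}$ s$^{-1}$. An exposure of $10^{12}$ cm$^2$ s, of the order of the whole Fermi-LAT mission, gives fewer than four excess photons on average. At TeV energies, (13) is more than an order of magnitude below the 50-hour point-source sensitivity of CTA, which is about $10^{-13}$ erg cm$^{-2}$ s$^{-1}$ [10].

### 3.2. Disk Case

*Suppose that the electrons lie in the plane of the stars, that $\Sigma$ does not increase with radius, and that $K$ is non-decreasing. Then the near side is never brighter than the far side, at any photon energy.*

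Pair each displacement $\mathbf u$ in the plane with $\mathbf u^*=(u_x,-u_y)$. Equation (4) becomes

$$
j_o(\mathbf r)=-\int_{u_y>0}\big[\Sigma(\mathbf r-\mathbf u)-\Sigma(\mathbf r-\mathbf u^*)\big]\,\frac{K_o(\hat u_y\sin i)}{4\pi u^2}\,d^2u . \tag{14}
$$

On the near side $y>0$, so $|\mathbf r-\mathbf u|<|\mathbf r-\mathbf u^*|$ and $j_o\le0$. The sign is opposite to that of the halo.

For the total energy flux in the Thomson regime, we can treat any thickness. Let the electrons and the stars, now including a bulge or thick disk, be axisymmetric and symmetric about the plane. Let $N$ denote the electron density weighted by $E^2$. Propagation and losses may be arbitrary, provided the electrons stay isotropic. With $\psi$ integrated over all the stars, define

$$
J=\partial_RN\,\partial_z\psi-\partial_zN\,\partial_R\psi .
$$

*If $J$ has one sign for $z>0$, the near-minus-far intensity has that sign over the whole image.*

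Here $K_o\propto\mu$, so $j_o\propto\mathbf n\cdot\nabla\psi$. The two mirror lines of sight bound a strip in a plane $x=\text{const}$. As in vector tomography [11], Stokes's theorem gives

$$
\Delta I\propto\oint N\,d\psi=\iint_{|\mathbf e\cdot\mathbf r|<\mathbf e\cdot\mathbf p}\frac yR\,J\,dy\,dz . \tag{15}
$$

The integrand is odd in $z$. If a point with $yz<0$ lies in the strip, so does its reflection in $z$, and the two cancel. Only points with $yz>0$ remain. There $yJ$ has the sign that $J$ takes for $z>0$, which proves the claim.

For profiles that decrease outward, the near side is therefore brighter when the electron contours are rounder than those of $\psi$. The far side is brighter when they are flatter, and there is no asymmetry when they coincide.

A change of sign across the image requires $J$ to change sign. This suggests an explanation of the pattern in [4]. In the orientation adopted there, the near side is brighter at the centre. The far side is brighter farther out, where the electrons are confined to a flat diffusion cylinder. We have not tested this against the electron maps of [4].

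Finally, we estimate the amplitude for the dark disk of [3]. It has $\rho^2\propto e^{-R/h_R-|z|/h_z}$, with $h_R=3.5$ kpc and $h_z=0.2$ kpc. For $K_o=\mu$, Equation (8) gives

$$
j_o\simeq-\cos i\,\mathrm{sgn}\,z-\frac{y\sin i}{2R_A}.
$$

The mean of $|y|$ is $4h_R/\pi$, and the fraction of electrons with $|y|<|z|\tan i$ is about $2h_z\tan i/\pi h_R$. The mean starlight density is $B_0\simeq\ln(R_A/h_z)+0.58$, and $\overline{\mu^2}\simeq0.43$. For $K=t^2$, to leading order in $h_z\tan i/h_R$ and $h_R/R_A$,

$$
\frac DB\simeq\frac{(4/\pi)\sin i\,\left(h_z/h_R-h_R/R_A\right)}{1.43\,\left[\ln(R_A/h_z)+0.58\right]}\simeq-0.009 . \tag{16}
$$

The finite distance of M31 adds about $8h_R\sin i/\pi d\simeq+0.011$. The integrated asymmetry of this dark disk is thus at the percent level, well below that of the halo.

The large disk ratios of [3] refer to latitudes $\pm1.75^\circ$. Because of perspective, these lines cross the plane at 85 and 107 kpc, so they sample very different DM densities. The region beyond 80 kpc contains only $3\times10^{-9}$ of the annihilations.

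## 4. Conclusions

For a spherical halo, the near side of M31 is brighter in upscattered starlight at all photon energies and all DM masses. The amplitude obeys (7), and the flux ratio exceeds 1.07 in every case of Table 1, including the deep Klein–Nishina regime. A thin dark disk has the opposite sign, with only a percent-level amplitude for the parameters of [3]. For integrated fluxes, the halo is therefore the more asymmetric of the two models. Its signal is nevertheless too faint for Fermi-LAT or CTA, by (13).

The amplitudes neglect diffusion and non-uniform losses, which the numerical model of [4] includes. The Thomson criterion (15) needs neither assumption. The sign rules and Table 1 assume a distant observer. The ratios refer to starlight alone: prompt photons and upscattered CMB would dilute them, while dust emission from the disk would add a difference of the same sign that is not included in (13).
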